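# Existence of minimal surfaces of genus zero with catenoidal ends and arbitrary weights

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $x:\hat{\mathbf C}\setminus\{q_1,\dots,q_n\}\to\mathbf R^3$ ($n\ge3$) be an *$n$-end catenoid*, that is, a complete conformal minimal immersion whose ends are all catenoidal. Its flux around $q_j$ is $4\pi a_jv_j$. Here $v_j\in S^2$ is the limit normal, and the *weight* $a_j$ is a nonzero real number of either sign. These satisfy
$$\sum a_jv_j=0.\tag{0.1}$$
Pairs $(v,a)$ of unit vectors and nonzero real numbers satisfying (0.1) are called *flux data*. They form a space of dimension $3n-3$. Kato, Umehara and Yamada asked the following question.

**Problem.** *Which flux data are realized by a non-branched $n$-end catenoid?*

For $n=3$, exactly the data with distinct normals are realized [L]. Almost all flux data are realized, by [KUY1] for $n=4$ and by the main theorem of [KUY2] for every $n$. The latter paper also announces a coplanar analogue for $n\le8$. Cosín and Ros [CR] determined the coplanar data of Alexandrov-embedded surfaces of genus zero. On the negative side, [KUY1] shows that no surface exists in the following cases.

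- **(O1)** The $v_j$ are parallel (equal up to sign), and one of the two directions occurs exactly twice or not at all.
- **(O2)** $n=4$ and, after renumbering, $v_1=v_2\ne\pm v_3$ and $v_4=-v_3$.

For parallel normals one also needs
$$\sum a_j^2v_j=0.\tag{0.2}$$
A case of this appears in [KUY1], where it is traced to a compatibility condition of J. Pérez. We claim no novelty for its necessity.

Call $v$ *obstructed* if at least one flux datum $(v,a)$ is not realized. The theorem of [KUY2] leaves open that, for $n\ge5$, almost every $v$ is obstructed. It also says nothing about any particular $v$. We prove the following results, with no assumption on the signs of the weights.

**Theorem A.** *(1) The obstructed $v$ form a semialgebraic set of dimension at most $n+3$ in the $2n$-dimensional space $(S^2)^n$.*

*(2) If no two of $v_2,\dots,v_n$ are parallel, then $v$ is obstructed for only finitely many $v_1$.*

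**Theorem B.** *Let $v$ be the normals of any flux data, not of type (O1) or (O2). Consider the real solutions $a$ of (0.1), and of (0.2) as well if the $v_j$ are parallel. All of them, outside an algebraic subset of smaller dimension, are realized with normals $v$.*

In particular, (O1) and (O2) are the only restrictions on the normals besides (0.1), and general existence in the coplanar case holds for every $n$.

**Theorem C.** *For $n=4$, flux data are realized if and only if they are not of type (O1) or (O2) and, when the normals are parallel, satisfy (0.2).*

**Corollary.** *The flux data that are not realized have codimension at least $n-2$.*

This codimension cannot exceed $2n-4$, because of (O1). We do not know whether all non-parallel flux data are realized when $n\ge5$.

Section 1 rewrites the equations of [KUY1]. In Section 2 we prove Theorem A by attaching small ends to Bryant's surface with four planar ends [B], [KS]. Section 3 contains the proofs of Theorem B and the Corollary. The case $n=4$, which serves as a starting point, is settled in Section 4 and Appendix B.

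## 1. Reduction

For $\xi,\zeta\in\mathbf C^2$ put $[\xi,\zeta]=\det(\xi,\zeta)$ and $\xi^*=(-\bar\xi^2,\bar\xi^1)$. The Hermitian product is $\langle\zeta,\xi\rangle=[\zeta,\xi^*]$, and $\xi\zeta$ denotes the product in $\mathrm{Sym}^2\mathbf C^2$.

Represent a normal $v$ with stereographic image $p$ by a unit vector $u$ proportional to $(p,1)$. Then $u^*$ represents $-v$, and $uu^*$ is the image of $v$ under a fixed linear isomorphism $\mathbf C^3\to\mathrm{Sym}^2\mathbf C^2$.

By *complex data* we mean vectors $u_j\ne0$ and $F_j$ in $\mathbf C^2$ with $\sum u_jF_j=0$. For distinct $q_j\in\mathbf C$ and nonzero $b_j\in\mathbf C$, set
$$s(z)=\sum_j\frac{b_ju_j}{z-q_j},\qquad \chi_j=\sum_{k\ne j}\frac{b_ku_k}{q_j-q_k},\qquad W_{jk}=\frac{b_jb_k}{q_j-q_k},\quad W_{jj}=0,$$
and consider the system
$$b_j\chi_j=\sum_kW_{jk}u_k=F_j\qquad(j=1,\dots,n).\tag{1.1}$$
Since $W$ is skew, $\sum b_ju_j\chi_j=0$ identically. A solution is *non-branched* if $s\sqrt{dz}$ has no zero on $\hat{\mathbf C}$. Zeros of $s$ and of its components are always understood in this sense.

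**Theorem 1.1** ([KUY1, Theorem 2.4]). *Flux data $(v,a)$ are realized if and only if (1.1), with $u_j$ representing $v_j$ and $F_j=a_ju_j^*$, has a non-branched solution.*

The equations of [KUY1] are obtained by applying $[u_j,\cdot\,]$ and $\langle\,\cdot,u_j\rangle$ to (1.1) and rescaling $b_j$.

The group $SL_2(\mathbf C)$ acts on the vectors $(q_j,1)/b_j$, inducing Möbius changes of $z$. The mutual determinants of these vectors are $1/W_{jk}$, so $W$ determines $(q,b)$ up to this action. Multiplying all $F_j$ by a nonzero constant does not affect solvability.

Put $w_{jk}=[u_j,u_k]W_{jk}$, so that $\sum_kw_{jk}=[u_j,F_j]=:a_j$. These are the weights of end-pairs of [KN]. Let $L$ be the matrix given by $(Lm)_j=\sum_kw_{jk}(m_j-m_k)$. A relation between such matrices and resultants is known from [C]. We need only the following fact.

**Lemma 1.2.** *If $s(z_0)=0$, the vector $m_j=1/(q_j-z_0)$ lies in $\ker L$.*

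*Proof.* We have $(Lm)_j=m_j[b_ju_j,s(z_0)]$. (q.e.d.)

**Lemma 1.3.** *If a solution for flux data is branched and its ends lie on a circle, then $s$ has two distinct zeros.*

*Proof.* Take the $q_j$ real. Let $M=(1/(q_j-q_k))$ with zero diagonal, $\mu=\mathrm{diag}(a_j/|b_j|^2)$, and $\psi_j=b_ju_j$. Then $M\psi=\mu\psi^*$, so $\zeta=\psi+i\psi^*$ satisfies $(M+i\mu)\zeta=0$.

The matrix $M+i\mu$ is anti-Hermitian. Evaluating its commutator with $\mathrm{diag}(q_j)$ on a kernel vector $y$ gives $|\sum y_j|^2=\sum|y_j|^2$. Hence the kernel is one-dimensional, and $\zeta_j=y_j\xi$ with $\sum y_j\ne0$.

Put $\sigma(z)=\sum y_j/(z-q_j)$. From $2\psi=\zeta-i\zeta^*$ we get $2s(z)=\sigma(z)\xi-i\,\overline{\sigma(\bar z)}\,\xi^*$. So the zeros of $s$ are symmetric about the real line, and $\infty$ is not a zero. No real point is a zero either, since it could be moved to $\infty$. (q.e.d.)

**Four ends.** Let $n=4$, let the $u_j$ span $\mathbf C^2$, and write $[jk]=[u_j,u_k]$. The skew matrices annihilating $u$ are the multiples of the matrix $K$ with
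$$(K_{12},K_{13},K_{14},K_{23},K_{24},K_{34})=([34],-[24],[23],[14],-[13],[12]).$$
By counting dimensions, the skew solutions of $Wu=F$ form a line $\mathcal L$ parallel to $K$. Set
$$x(W)=(W_{12}W_{34},-W_{13}W_{24},W_{14}W_{23}),\qquad X=x(K),\qquad E(x)=x_1x_2+x_2x_3+x_3x_1.$$
Then $\sum x_i=\mathrm{Pf}\,W$ and $\sum X_i=0$.

Call $W\in\mathcal L$ a *root* if $E(x(W))=0$. This equation has degree at most four; the reduction to a quartic goes back to [KUY1]. By the Plücker relation for $1/W_{jk}$, the solutions of (1.1) correspond to the roots with nonzero off-diagonal entries. The cross-ratios of the ends are the numbers $-x_i/x_l$. If one $x_i$ vanishes at a root, so does another. Hence

**(1.2)** *at a root with $W_{kl}=0$, $k\ne l$, row $k$ or row $l$ has at most one nonzero entry.*

Write
$$(w_{12},w_{13},w_{14})=\alpha+A,\qquad (w_{34},w_{24},w_{23})=\alpha-A,\qquad S=\sum\alpha_i=\tfrac14\sum a_j.$$
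Replacing $W$ by $W+tK$ fixes $A$ and adds $tX$ to $\alpha$. On the vectors $(1,1,-1,-1)$, $(1,-1,1,-1)$, $(1,-1,-1,1)$, the form $L/8$ has diagonal entries $S-\alpha_i$ and off-diagonal entries $A_3,A_2,A_1$. Its determinant is
$$D=\prod(S-\alpha_i)-\sum A_i^2(S-\alpha_i)+2A_1A_2A_3.\tag{1.3}$$
By Lemma 1.2, $D$ vanishes at every branched solution. Since $\alpha_i^2-A_i^2=X_ix_i$,
$$D(W+tK)=D(W)-t\sum X_i^2x_i+t^2\sum_{\rm cyclic}(S-\alpha_1)X_2X_3-t^3X_1X_2X_3.\tag{1.4}$$

## 2. Finding solutions near a surface with planar ends

Call $u_1,\dots,u_4$ *equianharmonic* if $X\ne0$ and $E(X)=0$. This means that the $X_i$ are proportional to the three cube roots of unity.

Fix such a quadruple $u^0$. Then $K$ comes from a solution $(q^0,b^0)$ with $F=0$, which is non-branched because $D(K)=-X_1X_2X_3$. This is Bryant's surface. Near the ends,
$$s^0=\frac{b_k^0u_k^0}{z-q_k^0}+O(z-q_k^0).\tag{2.1}$$
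So the degree three map $\hat{\mathbf C}\to\mathbf P^1$ defined by $s^0$ is ramified at the four ends, and therefore nowhere else.

Let $e$ be a unit vector proportional to no $u_k^0$. Then $[e,s^0]$ has three simple zeros, which we call the *sheets over $e$* and take to be finite. At a sheet $z$, write $s^0(z)=t(z)e$ and put
$$m(z)=\Big(\frac{b_k^0}{t(z)(z-q_k^0)}\Big)_{k\le4},\qquad \theta(z)=\frac{t(z)^3}{[e,(s^0)'(z)]}.$$
Thus $\sum m_k(z)u_k^0=e$.

Define a skew form $\Omega$ on $\mathbf C^4$ by $\Omega_{kl}=[kl]/X_i^2$, where $x_i$ is the product containing $W_{kl}$. The function $\sum1/x_i$ vanishes at $K$, and its differential there is $Z\mapsto-\sum_{k<l}\Omega_{kl}Z_{kl}$. This differential kills $K$, so
$$\Lambda(Zu^0)=\sum_{k<l}\Omega_{kl}Z_{kl}$$
is well defined. Extend $\Lambda$ linearly to $(\mathbf C^2)^4$.

**Lemma 2.1.** *Let $\xi\in\mathbf C^2\setminus\{0\}$ and $\lambda(z)=\Lambda\big((m_k(z)\xi)_k\big)$.*

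*(1) $\lambda$ is not constant on the sheets over $e$.*

*(2) Summing over these sheets, $\sum\theta(z)=0$. If $\xi=e$, then also $\sum\theta(z)\lambda(z)=0$.*

*Proof.* Let $N=\{m:\sum m_ku_k^0=0\}$, which is the image of $K$. Since $K$ spans $\bigwedge^2N$, the form $\Omega$ vanishes on $N$. Choose $\ell$ with $\sum\ell_ku_k^0=\xi$. Taking $Z=m\wedge\ell$ gives $\Lambda((m_k\xi)_k)=\Omega(m,\ell)$ for $m\in N$.

(1) The three vectors $m(z)$ are independent by Cauchy's determinant, so their differences span $N$. If $\lambda$ were constant, $\Omega$ would vanish on $N+\mathbf C\ell$. But $\mathrm{Pf}\,\Omega=\sum X_i^{-3}=3X_1^{-3}\ne0$.

(2) Apply the residue theorem to
$$\frac{b_k^0\langle s^0,e\rangle^2\,dz}{(z-q_k^0)[e,s^0]}.$$
By (2.1) we get $\sum\theta(z)m(z)=Ky$, where $y_l=\langle u_l^0,e\rangle^2/[e,u_l^0]$. Since $Ky\in N$, it follows that $\sum\theta=0$ and $\sum\theta\lambda=-{}^tyK\Omega\ell$.

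The vector $K\Omega\ell\in N$ depends only on $\xi$, and does so linearly. Its $l$-th entry vanishes for $\xi=u_l^0$, because $(K\Omega)_{ll}=-\sum1/X_i=0$. So this entry is $\kappa_l[\xi,u_l^0]$ for a constant $\kappa_l$. Membership in $N$ for all $\xi$ gives $\sum\kappa_l(u_l^0)^2=0$. For $\xi=e$ we obtain ${}^tyK\Omega\ell=\sum\kappa_l\langle u_l^0,e\rangle^2=0$. (q.e.d.)

**Proposition 2.2.** *Let a sequence of complex data $(u,F)$ converge to complex data $(u^0,F^0)$. Assume the following.*

1. *The quadruples $u_1,\dots,u_4$ are not equianharmonic, but their limit is.*
2. *For $j\ge5$ we have $F_j=c_je_j$ with $c_j\ne0$. Here $e_j$ is a fixed unit vector, proportional neither to $u_j$ nor to any of $u_1^0,\dots,u_4^0$.*
3. *If $e_j$ and $e_k$ are proportional for some $j>k\ge5$, then $e_j=e_k$, and $u_j=u_k$ is constant along the sequence.*
4. *Either $F_j^0\ne0$ for some $j\ge5$, or $\Lambda(F_1^0,\dots,F_4^0)\ne0$.*

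*Then (1.1) has a non-branched solution for infinitely many terms.*

*Proof.* We pass to subsequences freely. Put $\eta=\sum1/X_i$, so that $\eta\ne0$ and $\eta\to0$. If $u_j^0$ is proportional to $e_j$, rescale $u_j$, and $F_j$ inversely, so that $u_j^0=e_j$.

*Step 1: the system.* We may assume that the arguments of the $c_j$ converge. The indices with a common $e_j$ can then be split into at most two *groups*, such that the $c_j$ of each group lie in a fixed open sector of angle less than $\pi$.

A *placement* assigns to each group a sheet $z_j$ over its vector $e_j$, with different sheets for different groups. Let $\lambda_j$ be the function of Lemma 2.1 for $e=e_j$ and $\xi=u_j^0$, and put
$$\Gamma=\Lambda(F_1^0,\dots,F_4^0)+\sum_{j\ge5}c_j^0\lambda_j(z_j).$$

Some placement has $\Gamma\ne0$. If all $c_j^0$ vanish, this is assumption 4. Otherwise some group has $\sum c_j^0\ne0$. That group can be moved between any two sheets while a companion group occupies the third, so Lemma 2.1(1) applies.

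Fix any placement with $\Gamma\ne0$. Keep $q_1,q_2,q_3,b_1$ at their values for Bryant's surface, introduce an unknown $\varepsilon$, and consider
$$b_k\chi_k=\varepsilon F_k\ \ (k\le4),\qquad [\chi_j,e_j]=0,\quad b_j\langle\chi_j,e_j\rangle=\varepsilon c_j\ \ (j\ge5).\tag{2.2}$$
The identity $\sum b_ju_j\chi_j=0$ makes three of the first eight scalar equations redundant. So (2.2) is a holomorphic system of $2n-3$ equations in $2n-3$ unknowns. Isolated solutions of such a system persist under small perturbations.

For the limit data, with one end in each group, there is a *base solution*: $\varepsilon=0$, $(q_k,b_k)=(q_k^0,b_k^0)$ for $k\le4$, and $(q_j,b_j)=(z_j,0)$ for $j\ge5$.

We shall allow the $c_j$ of a group to be *redistributed*. This means replacing them by at most as many numbers, in the same sector and with the same sum.

*Step 2: asymptotics.* Fix a small $\rho>0$. Take solutions of (2.2) along the sequence, with arbitrary redistributions. Suppose that $\varepsilon\to0$, that $b_j\to0$ for $j\ge5$, and that the other unknowns are within $\rho$ of their base values. We claim that all unknowns tend to their base values, and that
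$$b_j=\varepsilon c_j\big(t(z_j)^{-1}+o(1)\big),\qquad \eta=\varepsilon(\Gamma+o(1)).\tag{2.3}$$

Any limit of the block $(W_{kl})_{k,l\le4}$ annihilates $u^0$. It is therefore proportional to $K$, and our normalization gives $(q_k,b_k)\to(q_k^0,b_k^0)$. For a group with one end, the assertions about $q_j$ and $b_j$ now follow directly from (2.2).

In a larger group, $b_j[u_j,\chi_j]=\varepsilon c_j[u_j,e_j]$, and the poles of the group do not contribute to $[u_j,\chi_j]$. Let $T$ consist of the members whose $q_j$ tend to a given point $z'$. The $b_j$ with $j\in T$ lie in a sector of angle bounded below $\pi$. Their mutual terms cancel in $\sum_Tb_j[\chi_j,e_j]=0$, which leaves
$$\big([s^0(z'),e_j]+o(1)\big)\sum_Tb_j=0.$$
Here $\varepsilon\ne0$, since $\varepsilon=0$ makes the block proportional to $K$ and forces $\eta=0$. Hence $z'=z_j$, and the formula for $b_j$ follows.

Finally, write the block as $\kappa K+\varepsilon Z$, with $Z$ in a fixed complement of the limit of $K$. Then $\kappa\to1$, and $Z$ tends to a matrix $Z^0$ with
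$$(Z^0u^0)_k=F_k^0+\sum_{j\ge5}c_j^0m_k(z_j)u_j^0.$$
Expanding $\sum1/x_i(K+\varepsilon Z/\kappa)=0$ proves the formula for $\eta$.

*Step 3: existence.* First merge each group into one end. The argument of Step 2 then applies also to the limit data themselves, where $\eta=0$. It shows that the base solution is isolated, so this solution persists.

Let $U$ be the region where the $q_j$ are distinct, $|\varepsilon|<|\eta|^{1/2}$, $|b_j|<|\eta|^{1/4}$ for $j\ge5$, and the other unknowns are within $\rho$ of their base values. Fix a sufficiently late term. By Step 2, the solution just found lies in $U$. Moreover, for every redistribution, the solutions in $U$ stay away from equality in these bounds and from $\varepsilon=0$.

Ends cannot collide while the $c_j$ remain in compact subsets of their sectors. The argument is the one used for point vortices [O]. Suppose that exactly the ends of a set $T$, with $|T|\ge2$, tend to $z'$. Then $\sum_Tb_j(q_j-z')[\chi_j,e_j]=0$ gives $\sum_{j<k\in T}b_jb_k=0$ in the limit. But these $b_j$ lie in an open half-plane bounded by a line through $0$. By the Gauss–Lucas theorem, so do the zeros of the $(|T|-2)$-th derivative of $\prod_T(z-b_j)$. Its constant term is a multiple of $\sum b_jb_k$, a contradiction.

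So the solutions in $U$ form a compact analytic set, which is finite. For fixed group sizes, solvability in $U$ is therefore open and closed on the convex set of redistributions.

It remains to enlarge a group by one end. By the argument principle, $[s,e_j]$ has a zero within $\rho$ of $z_j$. A new end placed there with $b=c=0$ gives an isolated solution of the enlarged system. This solution persists when a small $c$ is transferred to the new end. By induction, the original data have a solution in $U$. Dividing $b$ by $\sqrt\varepsilon$ gives a solution of (1.1).

*Step 4: branch points.* Put $\delta_j=[u_j,e_j]\ne0$. We may assume that $\gamma_j=\lim\delta_j/(c_j\eta)$ exists in $\hat{\mathbf C}$. Let $J$ be the set of $j\ge5$ for which $\gamma_j$ is finite. For $j\in J$ we have $u_j^0=e_j$, and no other index shares $e_j$.

Suppose that the solutions are branched along a subsequence. Then zeros $z$ of $s$ tend to some $z_j$. Since $[u_j,s]\to[u_j^0,s^0]$ uniformly near $z_j$, we must have $u_j^0=e_j$. Write $t=t(z_j)$ and $\sigma=[e_j,(s^0)'(z_j)]$. The equations $[u_j,s(z)]=0$ and $[e_j,s(z)]=0$ become
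$$(t+o(1))\delta_j+(\sigma+o(1))(z-q_j)=0,\qquad (\sigma+o(1))(z-q_j)^2=b_j\delta_j.$$
With (2.3), these give $\varepsilon c_j/\delta_j\to\theta(z_j)$. Hence $j\in J$ and $\gamma_j\theta(z_j)\Gamma=1$.

It therefore suffices to find a placement with $\Gamma\ne0$ and
$$\Phi:=\prod_{j\in J}\big(1-\gamma_j\theta(z_j)\Gamma\big)\ne0.$$
Start from a placement with $\Gamma\ne0$, and sum $\Phi$ over the $3^{|J|}$ choices of $z_j$, $j\in J$. Let $T\subset J$ be nonempty. Each monomial of $\Gamma^{|T|}$ has degree at most one in some $\lambda_j$ with $j\in T$. By Lemma 2.1(2), the sum of $\Gamma^{|T|}\prod_T\theta(z_j)$ is zero. Consequently
$$\sum\Phi=3^{|J|}.$$
The placements with $\Gamma=0$ contribute $1$ each, and there are fewer than $3^{|J|}$ of them. So some other placement has $\Phi\ne0$. (q.e.d.)

**(Proof of Theorem A(1).)** The set is semialgebraic by Theorem 1.1 and the Tarski–Seidenberg theorem.

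Fix the pattern of equalities among the $v_j$. Say $m$ normals occur once and $r$ normals are repeated, so that $m+2r\le n$. Replace each of these $m+r$ normals by a pair of distinct points $(u,e)$ of $\mathbf P^1$, with all the $e$'s distinct. The actual normals form the totally real submanifold $e=u^*$.

Let $\mathcal B$ be the set of configurations for which some complex data $F_j=c_je_j$, with all $c_j\ne0$, have no non-branched solution. It is constructible by Chevalley's theorem, and it suffices to show $\dim\mathcal B\le n+3$. Project $\mathcal B$ to all the $e$'s and the repeated $u$'s. The target has dimension $m+2r$, so it is enough to show that each fibre has dimension at most three.

Suppose that a fibre has larger dimension. Then it projects densely to $(\mathbf P^1)^4$ under four of the remaining coordinates, say $u_1,\dots,u_4$.

We choose an equianharmonic $u^0$ such that
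$$\sum_{k\le4}c_ku_k^0e_k=0,\quad \Lambda\big((c_ke_k)_k\big)=0\quad\Longrightarrow\quad c_1=\dots=c_4=0.\tag{2.4}$$
To do so, take $u_1^0=e_2$, $u_2^0=e_1$, and $u_k^0=e_1+p_ke_2$ for $k=3,4$, with $p_3/p_4=\exp(\pm\pi i/3)$. For at least one sign, $e_1e_2$, $u_3^0e_3$, $u_4^0e_4$ are independent. The first equation in (2.4) then gives $c_3=c_4=0$ and $c_2=-c_1$. The second gives $\Omega_{12}c_1=0$. Property (2.4) is open, so after a small Möbius transformation of $u^0$, no $u_k^0$ is proportional to any $e_j$.

Take points of the fibre whose first four coordinates tend to $u^0$ and are not equianharmonic. Normalize their unsolvable data by $|u_j|=1$ and $\max|c_j|=1$. A convergent subsequence satisfies the assumptions of Proposition 2.2, a contradiction. (q.e.d.)

**(Proof of Theorem A(2).)** For $n\le4$, use [L] and Proposition 4.1 below. Let $n\ge5$, and put $e_j=u_j^*$ for $j\ge2$. By Lemma A.1, after renumbering, some $u_1^0$ completes $u_2,u_3,u_4$ to an equianharmonic quadruple and is proportional to no $e_j$.

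Consider complex data with arbitrary $F_1$ and with $F_j=c_je_j$, $c_j\ne0$, for $j\ge2$. The points $u_1\in\mathbf P^1$ for which some such data have no non-branched solution form a constructible set. If this set is infinite, it is cofinite. We then obtain such data with $u_1\to u_1^0$, $u_1\ne u_1^0$, and $F\to F^0\ne0$.

By Proposition 2.2, $F_j^0=0$ for all $j\ge5$. At least two of $c_2^0,c_3^0,c_4^0$, say $c_k^0$ and $c_l^0$, are nonzero, because $u_1^0$ divides none of $u_2e_2,u_3e_3,u_4e_4$. Neither $e_k$ nor $e_l$ is proportional to any of $u_1^0,\dots,u_4^0$. By (1.2), the point of $\mathcal L$ where $W_{kl}=0$ is not a root. So $\mathcal L$ has finitely many roots.

A solution of the limit system (2.2) near the base solution has $b_j=0$ for $j\ge5$. If $\varepsilon\ne0$, it gives a large root $W/\varepsilon$, which is impossible. Hence the base solution is isolated, and it persists. The resulting solutions have $\varepsilon\ne0$ because $\eta\ne0$. They are non-branched because $[u_j,s^0(z_j)]\ne0$. This is a contradiction. (q.e.d.)

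## 3. Finding a regular point for given normals

Fix normals $v$, not all equal, whose span has dimension $r$. Let $Y$ be the variety of $(q,b)$ defined by
$$g_j:=\langle b_j\chi_j,u_j\rangle=0\qquad(j=1,\dots,n).$$
It carries the *weight map* $a_j=[u_j,b_j\chi_j]$, which takes complex values. For every $(q,b)$,
$$\sum g_ju_j^2+\sum a_ju_ju_j^*=0.\tag{3.1}$$
The $u_j^2$ span $\mathrm{Sym}^2\mathbf C^2$ modulo the $u_ju_j^*$. So $n-3+r$ of the equations imply the others, and every component of $Y$ has dimension at least $n+3-r$. On $Y$ the weights satisfy (0.1).

Suppose $r=1$. Take $u_j=(1,0)$ for $j\in I$ and $u_k=(0,1)$ for $k\in I'$, and write $s=(s_1,s_2)$. The equations of $Y$ say that $s_1^2dz$ and $s_2^2dz$ have rational primitives $f_1$ and $f_2$. The weights are $a_j=b_js_2(q_j)$ and $a_k=-b_ks_1(q_k)$. The form $f_1df_2$ has residues $-a_j^2$ and $a_k^2$, which proves (0.2).

Let $\mathcal A\subset\mathbf C^n$ be defined by (0.1), together with (0.2) if $r=1$. Apart from case (O1), $\mathcal A$ is a linear space or an indefinite quadric cone of rank at least three. Thus it is irreducible and its real points have full dimension. Its dimension is $n+3-r-d$, where $d=3$ for $r\ge2$ and $d=4$ for $r=1$.

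Call $y\in Y$ *regular* if it is non-branched, its weights are nonzero, and the fibre of the weight map has dimension at most $d$ at $y$. Then $\dim_yY=n+3-r$. The weights of the non-branched points form a constructible set of full dimension, which contains a nonempty Zariski open subset of $\mathcal A$. So **Theorem B holds for $v$ as soon as $v$ has a regular point.**

**Lemma 3.1.** *If $v$ has a regular point, then so do*

*(a) $(v,v_0)$, if $v_0$ lies in the span of $v$ and at least two $v_j$ differ from $-v_0$;*

*(b) $(v,v_0,-v_0)$ and $(v,v_0,v_0)$, if $r=2$ and $v_0$ is not in the span of $v$.*

*Proof.* Let $y$ be regular, and write $s=fu_0+hu_0^*$. If $m$ of the $v_j$ differ from $-v_0$, then $f$ has $m$ poles and $m-1$ zeros, which we take to be finite. None of these zeros is an end, since $a_j$ is a multiple of $f(q_j)$ when $v_j=-v_0$. Also $h\ne0$ at them.

In each case we add poles to $s$ and define an analytic germ $\tilde Y$ over a neighbourhood of $y$. The new coefficients vanish at its base point. Below, $f$ and $h$ involve only the old poles, while the $g_j$ involve all poles.

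(a) Add $b_0u_0/(z-q_0)$, with $q_0$ near a zero of $f$. Impose $f(q_0)=0$ and the $n-3+r$ chosen equations $g_j=0$.

(b) For $(v_0,-v_0)$, add $b_0u_0/(z-q_0)+b_0'u_0^*/(z-q_0')$ near zeros of $f$ and $h$ respectively. Impose $f(q_0)=h(q_0')=0$ and all $n$ equations $g_j=0$. By (3.1), the two new weights are equal.

For $(v_0,v_0)$, take $q_0,q_0'$ near two zeros of $f$, counted with multiplicity. Add poles in the direction $u_0$ with coefficients
$$b_0=(q_0-q_0')f(q_0'),\qquad b_0'=(q_0'-q_0)f(q_0).$$
This solves the two new equations, and the new weights are $b_0h(q_0)$ and $b_0'h(q_0')$. Require the divided difference of $f/h$ at $q_0,q_0'$ to vanish, which makes these weights opposite. Impose also the $n-1$ chosen equations $g_j=0$.

In every case, counting equations gives $\dim\tilde Y>\dim_yY$. Where the new weight $a_0$ vanishes, the new coefficients vanish, and this locus maps to $Y$ with finite fibres. Hence there are points with $a_0\ne0$ arbitrarily near the base point. By (3.1), $\tilde Y$ coincides near them with the variety of the enlarged family.

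The fibre of the weight map has dimension at most $d$ at the base point, and hence nearby. No branch point appears near a new pole, because the component of $s$ orthogonal to that pole stays nonzero. So these points are regular. (q.e.d.)

**Lemma 3.2.** *Parallel normals with $(|I|,|I'|)=(3,1)$ or $(3,3)$ have a regular point. In the first case, all flux data satisfying (0.2) are realized.*

*Proof.* For a triple of ends with the same normal, the equations say $b_j=\beta/(q_{j+1}-q_{j+2})$, with indices taken cyclically. So $Y$ is irreducible, of dimension $6$ or $8$ respectively.

In the first case $s_2$ has no zero. For $j\in I$, the numbers $1/a_j=(q_{j+1}-q_{j+2})(q_j-q_4)/(\beta b_4)$ run through all nonzero triples with sum zero. Given (0.1), this is exactly condition (0.2). Hence all such data are realized, and the general fibre has dimension four.

In the second case the general point is non-branched, since one triple can be moved by a Möbius transformation. Let $V$ be the closure of the image of the weight map; it is irreducible. Shrink the triple $I'$ homothetically to $0$, keeping its $b_k$ fixed. Then
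$$a_j\to\frac{b_j}{q_j}\sum_{I'}b_k,\qquad a_k\to b_k\sum_I\frac{b_j}{q_j}.$$
By the first case, these limits fill a three-dimensional set on which $\sum_Ia_j^2=(\sum_Ia_j)^2$. This identity fails for $s=(z/(z^3-1),\,z/(z^3-8))$, whose weights are all equal and nonzero. So $\dim V=4$, and the general point of $Y$ is regular. (q.e.d.)

**Lemma 3.3.** *If $v_3\ne\pm v_1$, then $(v_1,-v_1,v_3,v_3,v_3)$ has a regular point.*

*Proof.* Take real vectors $u_1=(c,\sigma)$, $u_2=(-\sigma,c)$ and $u_3=u_4=u_5=(1,0)$. Put $\kappa=\sigma^2-c^2\in(-1,1)$. We compute the fibre over the weights $(-\frac14,-\frac14,1,1,-2)$.

The sum of the last three equations in (1.1) shows that $\sum_{j\ge3}b_j/(z-q_j)$ vanishes at $q_1$ and $q_2$. The first two equations then say $W_{12}=-1/4$. The only zero of $s_2$ is not an end. Put it at $\infty$, with $q_1=1$ and $q_2=-1$. Then, with $\beta^2=2c\sigma$,
$$s_2=\frac\beta{z^2-1},\qquad \beta s_1=\frac{z-\kappa}{z^2-1}+(z^2-1)\sum_{j\ge3}\frac{a_j}{z-q_j}.$$
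Since $s_1=O(1/z)$, we have $(q_3,q_4,q_5)=(\xi+t,\xi-t,\xi)$.

The remaining equations say that the constant terms of $s_1$ at these three points vanish. At $q_5$ and $q_3$ they read
$$\xi-\kappa=4\xi(\xi^2-1),\qquad 2t(q_3-\kappa)+4tq_3(q_3^2-1)-3(q_3^2-1)^2=0.$$
Given the first, the second becomes
$$t^4+(4-6\xi^2)t^2-3(\xi^2-1)^2=0.$$
This is even in $t$, so it is also the equation at $q_4$.

There are finitely many solutions, and one has $\xi$ real and $t>0$. The displayed equations show that $q_3,q_4,q_5\ne\pm1$. Since $\beta s_1\sim(1+2t^2)/z$ at $\infty$, this solution is non-branched. (q.e.d.)

**(Proof of Theorem B.)** For $r=1$, use Lemmas 3.2 and 3.1(a).

Let $r\ge2$. A non-parallel family with nonzero balanced weights has at least two members off any given line. By Lemma 3.1(a), it therefore suffices to find a subfamily with the same span and a regular point. We have two further starting families. Three coplanar, pairwise non-parallel normals have a regular point, because a solution exists by [L] and (1.1) determines $W$. Non-parallel flux data with $n=4$, other than (O2), give a regular point by Proposition 4.1.

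Suppose $r=2$. We may assume that the normals lie on two lines, each containing at least two of them. If there are pairs of the same kind (both equal or both opposite) on the two lines, use those four normals. Otherwise one line carries exactly one opposite pair and the other carries only equal normals. Then either $v$ is (O2) or Lemma 3.3 applies.

Suppose $r=3$. If there are four normals of which any three are independent, use them. Otherwise the normals define a subset of the projective plane with no four points in general position, so all its points but one are collinear. Thus $v$ consists of a planar family and at least two normals on a transverse line, each part being balanced. If the planar family is not (O2), apply Lemma 3.1(b) to it. If it is (O2), there are pairs on three independent lines, and two of them are of the same kind. Start from these two pairs and add the third by Lemma 3.1(b). (q.e.d.)

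**(Proof of the Corollary.)** We bound the dimension of the unrealized data. For $r=3$, Theorems A(1) and B give $(n+3)+(n-4)$. For $r=2$, Theorem B gives $(n+2)+(n-3)$, apart from (O2), which has dimension $6$. Parallel data have dimension $n+1$. Each of these is at most $2n-1=(3n-3)-(n-2)$. (q.e.d.)

**Remark 3.4.** The exceptional weights in Theorem B cannot be omitted for any $n\ge6$. Put $l=n-3$ and $y=-l(l-2)/(2l-1)$. Give $n-1$ equal normals the weights $-\frac12,y,1,\dots,1$, and balance them by one opposite normal. Then (0.2) holds.

Suppose these data were realized. Put the opposite end at $\infty$ and the first two ends at $0$ and $1$. The equations become $\sum_{k\ne j}a_k/(q_j-q_k)=0$, summed over the finite ends. So the monic polynomial $R$ vanishing at the other $l$ ends satisfies
$$z(z-1)R''+((2y-1)z+1)R'=yR,$$
where the constant on the right is fixed by the leading coefficient. Evaluating this equation and its derivative at $0$ gives $y(y-1)R(0)=0$, which is impossible.

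## 4. Computation for four ends

**Proposition 4.1.** *For non-parallel flux data with $n=4$, other than (O2), the system (1.1) has finitely many solutions $W$, and at least one is non-branched.*

*Proof.* No three normals are equal, so $X\ne0$.

We first check that $D\not\equiv0$ on $\mathcal L$. For distinct normals this follows from (1.4). If $v_3=v_4$, the coefficient of $t^2$ in (1.4) is $-(a_3+a_4)X_2^2/2$. If this vanishes, then $v_1=v_2$ and $a_1+a_2=0$, since (O2) is excluded. In that case (1.3) gives $D=a_1a_3\alpha_2\not\equiv0$.

At a branched solution with concyclic ends, $L$ has rank at most one by Lemmas 1.2 and 1.3. So $D|_{\mathcal L}$ has a multiple zero there. Since $\deg D\le3$,

**(4.1)** *two distinct solutions with concyclic ends cannot both be branched.*

**(Two opposite normals.)** Take $u_3=(1,0)$, $u_4=(0,1)$, and real $u_j=(c_j,\sigma_j)$ for $j=1,2$. Then $k:=a_1c_1\sigma_1=-a_2c_2\sigma_2\ne0$ and $[12]\ne0$. Put $t=W_{12}$, $M=k+tc_1c_2$ and $N=k-t\sigma_1\sigma_2$. On $\mathcal L$,
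$$(W_{13},W_{23},W_{14},W_{24})=\Big(-\frac M{c_1},\frac M{c_2},\frac N{\sigma_1},-\frac N{\sigma_2}\Big),\qquad W_{34}=a_3+\frac{[12]M}{c_1c_2}=a_4-\frac{[12]N}{\sigma_1\sigma_2}.$$
The Plücker relation is $[12]\,tW_{34}-MN=0$. This quadratic has constant term $-k^2$ and leading coefficient
$$(c_1\sigma_2)^2-c_1\sigma_2\sigma_1c_2+(\sigma_1c_2)^2>0.$$
So it has two distinct nonzero real roots. No entry vanishes at them, because $M=0$ or $N=0$ would give $W_{34}\ne0$. Both solutions have concyclic ends, and (4.1) applies.

From now on, no two normals are opposite. By (1.2), every root is a solution. Some entry of $W$ vanishes somewhere on $\mathcal L$, so not every point is a root, and the roots are finite in number.

Put $\Pi=a_1a_2a_3a_4$ and $B_{jk}=a_ja_k\overline{[jk]}$. Condition (0.1) gives $\sum a_k\langle\xi,u_k\rangle u_k=2S\xi$ for all $\xi$. Therefore
$$(Bu)_j=2Sa_ju_j^*,\qquad x(B)=\Pi\bar X.$$

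**(Equianharmonic normals.)** Here $\bar X$ is not proportional to $X$, so $B\notin\mathbf CK$ and $S\ne0$. Thus $B/2S$ is a root. Its ends are not concyclic, and its $w_{jk}=a_ja_k|[jk]|^2/2S$ are real.

Suppose it is branched. Then $(1,1,1,1)$ and the real and imaginary parts of the vector in Lemma 1.2 are three independent elements of $\ker L$. So $L_{jk}=\pm\ell_j\ell_k$ with $\ell$ real. All the $a_j$, and hence all the $w_{jk}$, have this sign $\pm$. Since $L_{jk}=-w_{jk}$, we get $\ell_j\ell_k<0$ for all $j\ne k$, which is absurd.

**(The remaining case.)** Now $E(X)\ne0$, so there are four roots counted with multiplicity. A point of $\mathcal L$ with $P:=\mathrm{Pf}\,W=0$ has rank two and the same column space as $B$. It is a nonzero multiple of $B$, and so it is not a root.

Where $P\ne0$, put $W'=-a\overline W^{-1}a$ with $a=\mathrm{diag}(a_j)$. Applying $*$ to $Wu=au^*$ gives $\overline Wu^*=-au$, so $W'\in\mathcal L$. Explicitly,
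$$W'_{12}=a_1a_2\overline{W_{34}/P},\quad W'_{13}=-a_1a_3\overline{W_{24}/P},\quad W'_{14}=a_1a_4\overline{W_{23}/P},\tag{4.2}$$
and likewise with complementary pairs exchanged. Set $h=x(W)/P$ and $\tau=\Pi/|P|^2$. Then $\sum h_i=1$ and $x(W')=P\tau\bar h$. Hence the antiholomorphic involution $W\mapsto W'$ permutes the roots and preserves their multiplicities.

It fixes no root. Indeed, $W'=W$ gives $\tau=1$ and $h_i=|W_{1,i+1}|^2/(a_1a_{i+1})$, so $h$ is real and $h_1h_2h_3>0$. Three positive entries contradict $E(h)=0$. Two negative entries contradict $\sum h_i=\sum h_i^2=1$.

So there are either four simple roots or two double roots $W,W'$. In the first case, one root has $D\ne0$. In the second case, use (4.1) if $h$ is real and Lemma B.1 otherwise. (q.e.d.)

Proposition 4.1, Lemma 3.2, identity (0.2) and the obstructions of [KUY1] together prove Theorem C.

## Appendix A

**Lemma A.1.** *Given $m\ge4$ distinct points of $\hat{\mathbf C}$, at least $m+1$ points form an equianharmonic quadruple with some three of them.*

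*Proof.* Send one of the points to $\infty$, and put $\zeta=\exp(\pi i/3)$. We count the points $\zeta x+\bar\zeta y$, where $x\ne y$ run over the remaining points.

For $m=4$ there are six such expressions. A coincidence between them has the form $\zeta(x-y)=\bar\zeta(z-y)$, and requires an oriented angle of $2\pi/3$ at $y$. So there is at most one coincidence.

Let $m>4$. For a generic real linear function $\ell$, each of $\ell(\zeta\,\cdot)$, $\ell(\bar\zeta\,\cdot)$, $\ell(-\,\cdot)$ has a unique maximizer among the finite points. These functions sum to zero, so the maximizers are not all equal. After rotating $\ell$, the first two maximizers $x,y$ are distinct. Then $\zeta x+\bar\zeta y$ has no other representation, so it is lost when $x$ is deleted. The lemma follows by induction. (q.e.d.)

## Appendix B

**Lemma B.1.** *In the last case of Proposition 4.1, suppose that $W,W'$ are double roots and $h$ is not real. Then $D(W)$ and $D(W')$ are not both zero.*

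*Proof.* Write $(W-W')/2=cK$ and $d=c^2X/P$. Expanding $x(W-W')$ by (4.2) gives
$$4d=h+\tau\bar h-\nu,\qquad \nu_1=\frac{a_3a_4|W_{12}|^2+a_1a_2|W_{34}|^2}{|P|^2},$$
and similarly for $\nu_2,\nu_3$. Thus $\nu$ is real, $\nu_i^2\ge4\tau|h_i|^2$, and $\sum\nu_i=p:=1+\tau$. Along $W(t)=(W+W')/2+tcK$,
$$\frac{x(W(t))}P=(t^2-1)d+\frac{1+t}2h+\frac{1-t}2\tau\bar h.\tag{B.1}$$
The double root at $t=1$ means that $h$ and $\nu$ are orthogonal for the quadratic form $E$.

Write $(y_0;y_+,y_-)$ for the vector with entries $y_0+y_+e^{i\phi_l}+y_-e^{-i\phi_l}$, where $\phi_l=\phi+2\pi l/3$ and $l=1,2,3$. On such a vector, $E=3(y_0^2-y_+y_-)$. For a suitable real $\phi$ we therefore have $3h=(1;e^\rho,e^{-\rho})$, where $\rho$ is real, and $\rho\ne0$ because $h$ is not real.

Put $C=\cosh\rho>1$ and $H=\sinh\rho$. The orthogonality gives
$$3\nu=(p;p/C,p/C),\qquad 12d=\frac HC(0;\delta_+,\delta_-),\qquad \delta_\pm=pH\pm(1-\tau)C.$$
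We have $\tau\ne1$, since otherwise $\sum\nu_i^2<4<4\sum|h_i|^2$. Hence $\delta_+\ne\delta_-$.

Suppose that $D(W)=D(W')=0$. By (1.4), (B.1) and $3d_1d_2d_3=\sum d_i^3$, the equality $D(W)=D(W')$ reads $\sum d_i^2(8d_i+3\nu_i)=0$. That is,
$$6pC\delta_+\delta_-+\delta_+^2(3p+2H\delta_+)e^{3i\phi}+\delta_-^2(3p+2H\delta_-)e^{-3i\phi}=0.$$
The imaginary part is
$$2H(\delta_+-\delta_-)(3p^2+\delta_+^2+\delta_+\delta_-+\delta_-^2)\sin3\phi,$$
so $\sin3\phi=0$. The real part then gives
$$p\Big\{6C\delta_+\delta_-\pm\big[3(\delta_+^2+\delta_-^2)+4H^2(\delta_+^2-\delta_+\delta_-+\delta_-^2)\big]\Big\}=0.$$
The square bracket is positive and at least $(2+4C^2)|\delta_+\delta_-|$. Since $2+4C^2>6C$, we conclude that $p=0$. Thus $\tau=-1$ and $4d=h-\bar h$.

The derivative of $x(W(t))$ is $2c\alpha$. With $\kappa=P/2c$, formula (B.1) gives, at $W$,
$$\alpha=\kappa h,\qquad A_i^2=\alpha_i^2-X_ix_i=\kappa^2|h_i|^2.$$
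Since $\sin3\phi=0$, one entry of $h$, say $h_1$, equals $(1\pm2C)/3$. The other two are conjugate, with $|h_2|^2=h_1(h_1-1)$. Formula (1.3) now becomes
$$D(W)=-\kappa^3|h_2|^2(1+h_1\pm2h_1).$$
This is nonzero, because $h_1>1$ or $h_1<-1/3$. This contradiction proves the lemma. (q.e.d.)
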